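# Minimax risk under contamination for arbitrary losses, and the exact limits of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao and Ren asked for a general rule for minimax rates under contamination, and found one for total variation loss. We give a rule for convex models and arbitrary norm losses: the minimax risk equals a local entropy number of the contaminated model. This holds up to a factor log²n when likelihood ratios are bounded, and up to a factor $n^{o(1)}$ for models of polynomial entropy. The usual formula "clean rate plus modulus of continuity" can be wrong by a power of $n$. For arbitrary models we construct a generalized posterior that withstands adversarial contamination under a prior mass condition alone and is optimal for every metric loss at exponential confidence. For the regression problem of Castillo, Egels, Lazzarini and Szabó, we determine up to constants all the rates attainable when both the smoothness and the number of outliers are unknown.

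## 1. Setting and previous results

Let $\mathcal P$ be a set of probability measures on a standard Borel space. We estimate $P\in\mathcal P$ from $n$ observations, under one of three kinds of contamination.

- **Huber:** the data are i.i.d. from some $R\in\mathcal U(P)=\{R:R\ge(1-\epsilon)P\}$.
- **TV:** the data are i.i.d. from some $R\in\mathcal U(P)=\{R:\mathrm{TV}(R,P)\le\epsilon\}$.
- **Adversarial:** an adversary sees an i.i.d. sample from $P$ and replaces at most $m$ points. Here $\epsilon=m/n$.

Write $\mathcal M^{\rm Hub}$, $\mathcal M^{\rm TV}$ and $\mathcal M^{\rm adv}$ for the minimax expected losses, and $\mathcal M_0$ for their common value at $\epsilon=0$. Estimators may be randomized. Let $\omega(\epsilon)$ be the supremum of the loss between two members of $\mathcal P$ at total variation distance at most $\epsilon$.

**General theory.** Chen, Gao and Ren [7] proved the general lower bound $\mathcal M_0\vee\omega(\epsilon)$. In [6] they asked "whether there exists a general rule for minimax rate under Huber's ε-contamination model". They answered this for total variation loss and left other losses open. Later results include the following.

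- Li and Neykov [13] treat $L_2$ regression over star-shaped classes. Their contamination term is $\sqrt\epsilon$ for finite-variance noise, and $\epsilon$ up to a logarithm for sub-Gaussian classes and noise.
- Uppal, Singh and Póczos [19] treat Besov densities and Besov losses, with a polynomial gap in part of the range.
- Chen and Rakhlin [5] allow general losses. Their lower and upper bounds are evaluated at radii $n^{-1/2}$ and $(\log|\mathcal P|/n)^{1/2}$, which are polynomially far apart in nonparametric problems.

Without contamination, the classical general characterizations concern losses tied to the Hellinger distance [3, 21] or a single linear functional [9, 17].

**Posteriors.** Baraud [1] builds posteriors from robust tests for particular losses, notably total variation and Hellinger. Treating contamination as a Hellinger misspecification costs $\sqrt\epsilon$.

**Sobolev regression.** Castillo, Egels, Lazzarini and Szabó [4] show that reweighted Gaussian process posteriors contract at rate $n^{-\beta/(2\beta+d)}+\sqrt{m/n}$. They find the faster minimax rate up to logarithms, with a method that needs both $\beta$ and $m$. They also prove that joint adaptation to $(\beta,m)$ is impossible, as Liu and Gao [14] did for pointwise density estimation. They interpret this as optimality of the first rate among adaptive procedures.

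## 2. Results

Throughout, $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The constants $c,C$ are universal, except that for Besov and Sobolev classes they may depend on the fixed parameters of the class.

### 2.1 A general rule

Let $\mathcal P$ be convex and let the loss be $\|\hat P-P\|$, for any seminorm on the linear span of $\mathcal P$. This covers every affine parameter measured in every norm.

Let $e_k(S)$ be the infimum of the $t$ such that $S$ is a union of $2^{k-1}$ sets of diameter at most $t$. For Huber or TV contamination, define

$$\delta_k=\sup_Q\ e_k\Big(\big\{P\in\mathcal P:\ \mathrm{KL}(R\|Q)\le k/n\ \text{ for some }R\in\mathcal U(P)\big\}\Big),\qquad \delta=\sup_{k\ge1}\delta_k ,$$

where $Q$ ranges over $\bigcup_{P\in\mathcal P}\mathcal U(P)$. Put $J=\lceil\log_2 2n\rceil$.

**Theorem 1.** Let $\mathcal P$ be convex and totally bounded in total variation. Let $\mathcal M$ be $\mathcal M^{\rm Hub}$ or $\mathcal M^{\rm TV}$.

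(a) For every integer $K\ge2$,
$$\delta/160\le\mathcal M\le e^{C\sqrt{\log K}}\,\big(\delta+e_K(\mathcal P)\big).$$

(b) If some $\mu\in\mathcal P$ satisfies $P\le B\mu$ for all $P\in\mathcal P$, then
$$\mathcal M\le C\log(2B)\Big(\sum_{j=0}^J\sqrt{\delta_{2^j}}\Big)^2\le C'\log(2B)\log^2(2n)\,\delta .$$

(c) If $\mathcal P$ is centrally symmetric, then, with the $\delta_k$ of TV contamination,
$$c\,\delta\le\mathcal M^{\rm adv}\le C\sum_{j=0}^J\delta_{2^j}.$$

Total boundedness serves only to justify the minimax theorem and does not enter the bounds.

Shrinking a segment of $\mathcal P$ towards its midpoint shows that $\delta_1\ge\operatorname{diam}(\mathcal P)/n$. Hence (a) gives $\mathcal M=n^{o(1)}\delta$ whenever $e_K(\mathcal P)$ decays polynomially in $K$.

To my knowledge the theorem is new even for $\epsilon=0$. There it says that Fano's method is nearly tight for every norm loss on a convex model.

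For function classes the rule becomes explicit. Let $\mu$ be a probability measure, and let $B_p$ be the unit ball of $L_p(\mu)$. Let $\mathcal F=-\mathcal F$ be a convex class of functions bounded by 1, totally bounded in $L_1(\mu)$, with any seminorm as loss. Put

$$\mathcal F_k=\mathcal F\cap\big(\sqrt{k/n}\,B_2+\epsilon B_1\big),\qquad \Gamma(\epsilon)=\sup_k e_k(\mathcal F_k).$$

**Corollary 2.** Consider the regression model $y=f(x)+\xi$, with independent $x\sim\mu$ and $\xi\sim N(0,1)$. Alternatively, if all $f\in\mathcal F$ have mean zero, consider the density model $(1+f)\mu$. In both models,
$$c\,\Gamma(\epsilon)\le\mathcal M^{\rm adv}\le C\log^{3/2}(2n)\,\Gamma(\epsilon).$$

**Proposition 3.** (a) For infinitely many $n$ there is a symmetric convex model, with a norm loss equivalent to $H$, such that at $\epsilon=n^{-1/2}$
$$\mathcal M^{\rm Hub}\ge c\,n^{-1/4}\qquad\text{and}\qquad\mathcal M_0+\omega(\epsilon)\le Cn^{-1/3}.$$

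(b) In Corollary 2, let $\mu$ be Lebesgue measure on $\mathbb T^d$. Let $\mathcal F$ be a ball in the wavelet norm of $B^\beta_{p,q}$, or its mean-zero part, with $p,q\ge1$ and $\beta>d/p$. Then, for every seminorm loss,
$$\mathcal M^{\rm adv}\le C\log^{5/2}(2n)\,\big(\mathcal M_0+\omega(\epsilon)\big).$$

### 2.2 A posterior for arbitrary models

We now drop convexity and assume only jointly measurable densities. The relevant discrepancy is

$$d_\epsilon(P,Q)=\inf\{H(R,Q):\ \mathrm{TV}(R,P)\le\epsilon\}.$$

For $P,Q$ with densities $p,q$, put $\bar P=(P+Q)/2$ and $\phi=(q-p)/(q+p)$, with $0/0=0$. Given an integer $m\ge0$, put $\eta=m/n$ and define a function $u$ as follows. If $\mathrm{TV}(P,Q)\le2\eta$, let $u=0$. Otherwise let $u$ be $\phi$ clipped to $[-\tau_-,\tau_+]$, where

$$\bar P(\phi-\tau_+)_+=\bar P(-\phi-\tau_-)_+=\eta ,$$

with $\tau_\pm=1$ if $\eta=0$. Then $(1+u)/(1-u)$ is Huber's censored likelihood ratio [11]. For the observed sample $\tilde X$, put

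$$W_m(P,Q)=\exp\Big(\tfrac18\sum_{i=1}^n u(\tilde X_i)\Big).$$

Take a finite list of candidates $a$, in any order of preference. Each has a prior $\Pi_a$, a radius $r_a$ and an outlier budget $m_a$. We require $\sum_ae^{-nr_a^2}\le1$. Define

$$\Lambda_a(P)=\Big[1+\sum_{a'}e^{-nr_{a'}^2}\int W_{m_a\vee m_{a'}}(P,Q)\,d\Pi_{a'}(Q)\Big]^{-1},\qquad Z_a=\int\Lambda_a\,d\Pi_a .$$

Let $\hat a$ be the first candidate with $Z_a\ge e^{-4nr_a^2}$, or the last candidate if there is none. The **censored posterior** is $\Lambda_{\hat a}\,d\Pi_{\hat a}/Z_{\hat a}$. The idea of integrating pairwise tests against the prior comes from [1].

**Theorem 4.** Let the clean sample be i.i.d. from an arbitrary $P_0$. Suppose that, for some candidate $b$, at most $m_b$ points are adversarially replaced and
$$\Pi_b\{P:H(P,P_0)\le r_b\}\ge e^{-nr_b^2}.$$
Let $\hat P$ be a draw from the censored posterior. With probability at least $1-3e^{-nr_b^2}$, the candidate $\hat a$ comes no later than $b$ and
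$$d_{3(m_{\hat a}\vee m_b)/n}(\hat P,P_0)\le100\,(r_{\hat a}\vee r_b).$$

So sampling error is paid in Hellinger distance and contamination only in total variation. This is optimal for every metric loss, in the following sense. For a pseudometric $\ell$ on $\mathcal P$, put $\omega(r,\epsilon)=\sup\{\ell(P,Q):d_\epsilon(P,Q)\le r\}$.

**Corollary 5.** Let $\mathcal P$ be any model containing a Hellinger $r$-net of at most $e^{nr^2}$ points, where $8/n\le r^2\le1$. Let $t^*$ be the infimum of the errors that an estimator can guarantee with probability $1-3e^{-nr^2}$ under adversarial contamination. Then
$$\tfrac12\,\omega(r/11,\epsilon/4)\le t^*\le\omega(100r,3\epsilon).$$
If $nr^2\ge\log(n+1)$, one censored posterior attains the upper bound for all $m$ and all $\ell$.

### 2.3 The limits of adaptation in regression

Let $y=f(x)+\xi$, with $x$ uniform on $\mathbb T^d$, $\xi\sim N(0,1)$ and $L_2$ loss. Let $(\varphi_k)_{k\in\mathbb Z^d}$ be the real Fourier basis, indexed by frequency. Put

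$$\mathcal S_\beta=\Big\{f:\ \sum_k(1+|k|)^{2\beta}\langle f,\varphi_k\rangle^2\le1,\ \ \|f\|_\infty\le1\Big\},$$

$$\psi(\beta,m)=n^{-\beta/(2\beta+d)}+(m/n)^{\kappa(\beta)},\qquad\kappa(\beta)=\frac{2\beta}{2\beta+d}\vee\frac12 .$$

The *risk at* $(\beta,m)$ of an estimator is its worst expected loss over $\mathcal S_\beta$ with $m$ adversarial outliers. Fix $0<\beta_0\le\beta_1$. Constants may now depend on $\beta_0,\beta_1,d$.

**Theorem 6.** Let $I\subset[\beta_0,\beta_1]\times\{0,\dots,n\}$ and $\mathcal R:I\to(0,\infty)$ be arbitrary. Consider the condition
$$\mathcal R(\beta,m)\vee\mathcal R(\beta',m')\ \ge\ \psi(\beta\wedge\beta',\,m\vee m')\qquad\text{for all }(\beta,m),(\beta',m')\in I.\tag{$*$}$$

- If $(*)$ holds, a draw from one censored posterior has risk at most $C\mathcal R$ throughout $I$.
- If any estimator has risk at most $\mathcal R$ throughout $I$, then $C\mathcal R$ satisfies $(*)$.

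**Corollary 7.** (a) The minimax rate is $\psi(\beta,m)$, with no logarithmic factor. It is attainable if either $\beta$ or $m$ is known.

(b) With both unknown, one estimator attains the rate
$$n^{-\beta/(2\beta+d)}+(m/n)^{\kappa(\beta_0)}\,\mathbf 1\{m>\sqrt n\}.$$
No estimator that is rate optimal on clean data for all $\beta\in[\beta_0,\beta_1]$ has a better rate at any $m\le\sqrt n$ or any $m\ge C_1\sqrt n$. Here $C_1$ depends on that estimator's constant on clean data.

(c) Let $\beta>d/2$. Take as prior the law of the rescaled periodic Matérn-type process $n^{-d/(4\beta+2d)}G$, where $G=\sum_k(1+|k|)^{-\beta}\zeta_k\varphi_k$ with i.i.d. standard normal $\zeta_k$. Its censored posterior contracts on $\mathcal S_\beta$ at rate $\psi(\beta,m)$ for every $m$, without knowing $m$.

By (b), $\sqrt n$ outliers cost nothing even when $\beta$ and $m$ are both unknown. Beyond $\sqrt n$ the adaptive rate jumps. For $m=n^a$, the rate $n^{-\beta/(2\beta+d)}+\sqrt{m/n}$ of [4] can therefore be improved by a power of $n$ when $d/(2\beta+d)<a\le1/2$. If $\beta_0>d/2$, the same is true for $1/2<a<1$.

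**What is not proved.** Theorem 1 has the stated gaps, and its adversarial part needs symmetry. The regression results assume a known design and noise law. The censored posterior is not conjugate, and I make no claim about efficient computation.

## 3. Preliminaries

We use $\mathrm{TV}\le H$, $H^2\le2\mathrm{TV}$ and $H^2\le\mathrm{KL}$, together with joint convexity and data processing for $\mathrm{TV}$, $H^2$ and $\mathrm{KL}$. For probabilities $S,P,Q$ and bounded $v$, we also have

$$|Sv-Pv|\le2H(S,P)\sqrt{Pv^2}+H^2(S,P)\|v\|_\infty,\qquad Sv^2\le2Pv^2+2H^2(S,P)\|v\|_\infty^2,\tag{1}$$

$$H^2(P,Q)\le\mathrm{KL}(S\|P)+\mathrm{KL}(S\|Q),\tag{2}$$

$$P\le BQ\ \Longrightarrow\ \mathrm{KL}(P\|Q)\le(2+\log B)\,H^2(P,Q).\tag{3}$$

For (1), expand $s=(\sqrt p+(\sqrt s-\sqrt p))^2$. For (2), Jensen's inequality bounds the right side below by $-2\log\int\sqrt{pq}$. Inequality (3) is in [15, Lemma 7.23].

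**Imitation.** If $\mathrm{TV}(P,R)\le\lambda m/n$, the adversary can turn $P^n$ into a law within total variation $\lambda$ of $R^n$. It applies a maximal coupling to each coordinate, unless this would exceed its budget. By Markov's inequality that exception has probability at most $\lambda$.

**Transport kernel.** Given $S$ and $S'$, let $T$ be the kernel that, with probability $\alpha(x)=(1-dS'/dS)_+(x)$, replaces $x$ by a draw from the normalized $(S'-S)_+$. Then $TS=S'$ and $S\alpha=\mathrm{TV}(S,S')$. Also $\mathrm{TV}(TP,P)\le P\alpha$ for every $P$.

**Lemma 8.** If $H(P,S)\le t$ and $\mathrm{TV}(S,S')\le\eta$, then some $R$ satisfies $\mathrm{TV}(R,P)\le2\eta$ and $H(R,S')\le3t$.

*Proof.* We have $H(TP,S')\le t$. By (1) with $v=\sqrt\alpha$, we also have $\mathrm{TV}(TP,P)\le2\eta+2t^2$. Choose $R$ on the segment from $P$ to $TP$ with $\mathrm{TV}(R,P)\le2\eta$ and $\mathrm{TV}(R,TP)\le2t^2$. Then $H(R,TP)\le2t$. ∎

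**Lemma 9.** Let $\mathcal P$ be as in Theorem 1, under any of the three kinds of contamination. Consider finitely supported priors on pairs consisting of $P$ and a law of the observed sample admissible for $P$. If each has Bayes risk at most $\Delta$, then the minimax risk is at most $\Delta+e_K(\mathcal P)$ for every $K$.

*Proof.* Assume $e_K(\mathcal P)<\infty$, so the loss is bounded. For $t>e_K(\mathcal P)$, restrict the actions to a finite $t$-net of $\mathcal P$. By total boundedness, some probability $\nu$ dominates $\mathcal P$.

First allow only sample laws dominated by $\nu^n$. Randomized rules then form a weak\* compact convex set, on which risks are affine and continuous. The minimax theorem gives a rule with risk at most $\Delta+t$ for all these laws.

To remove the restriction, fix $\eta>0$. Let $T_0$ resample a point from $\nu$ within its cell of a finite partition. Approximating a finite net of densities by simple functions, we can choose the partition so that $\mathrm{TV}(T_0P,P)\le\eta$ on $\mathcal P$.

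Applying $T_0$ to each observation turns a law admissible for $P$ into a dominated law admissible for $T_0P$. The latter is within $n\eta$ of a dominated law admissible for $P$:

- In the Huber case, replace the component $T_0P$ by $P$.
- In the TV case, move $T_0R$ a distance at most $\eta$ towards $P$.
- In the adversarial case, couple $(T_0P)^n$ maximally with $P^n$, and output the clean sample when the two differ.

So preprocessing by $T_0$ gives risk at most $\Delta+t+n\eta\operatorname{diam}\mathcal P$. Let $\eta\to0$ and $t\downarrow e_K(\mathcal P)$. ∎

The next lemma is the chaining step. A *label* is a discrete random variable.

**Lemma 10.** Let $h$ be a finitely valued random vector, $\mathcal G$ a σ-field and $L$ a finitely valued label. Suppose $E[h\mid\mathcal G,L]=\rho g$, where $\rho\ge1$ is integrable and $(\mathcal G,L)$-measurable. Suppose that, given $\mathcal G$, the possible values of $g$ split into $N$ groups of diameter at most $t$. Let $L'\in\{1,\dots,N\}$ be the group index. Then
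$$E\big\|E[h\mid\mathcal G,L]\big\|\le E\big\|E[h\mid\mathcal G,L']\big\|+t\,E\rho .$$

*Proof.* There are finitely many partitions of the range of $L$. Taking the first suitable one makes $L'$ measurable with respect to $(\mathcal G,L)$. The vector
$$\tilde g=\frac{E[\rho g\mid\mathcal G,L']}{E[\rho\mid\mathcal G,L']}$$
lies in the convex hull of the group of $g$, so $\|g\|\le\|\tilde g\|+t$. Multiply by $\rho$ and take expectations, using $E[\rho g\mid\mathcal G,L']=E[h\mid\mathcal G,L']$. ∎

## 4. Proof of Theorem 1

The set $\Theta=\{(P,R):P\in\mathcal P,\ R\in\mathcal U(P)\}$ is convex. Write $\theta=(P_\theta,R_\theta)$.

### 4.1 Lower bounds

Let $0<t<\delta_k$ and $N=2^{k-1}+1$. A maximal packing gives $\theta_0,\theta_1,\dots,\theta_N\in\Theta$ such that $\mathrm{KL}(R_{\theta_l}\|R_{\theta_0})\le k/n$ and $P_{\theta_1},\dots,P_{\theta_N}$ are more than $t/2$ apart.

Replace $\theta_l$ by $\theta_0+(\theta_l-\theta_0)/5$. By convexity, the mutual information between a uniform index $l\ge1$ and the sample is at most $k/5$. By Fano's inequality, a test with error probability at most $1/8$ would need information at least $\frac78\log N-0.38>k/5$. So every estimator has loss at least $t/20$ with probability more than $1/8$. This gives $\mathcal M\ge\delta/160$.

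For (c), instead replace every $\theta_l$, including $\theta_0$, by $\frac{15}{16}(P_{\theta_0},P_{\theta_0})+\frac1{16}\theta_l$. The contamination level is now at most $\epsilon/16$. By imitation, the error probability under adversarial contamination is at least $\frac18-\frac1{16}$. So $\mathcal M^{\rm adv}\ge c\delta$.

### 4.2 The upper bound in (b)

Define $\delta_k'$ like $\delta_k$, with $H^2$ in place of $\mathrm{KL}$.

**Step 1: $\delta'_k\le C\log(2B)\,\delta_k$.**

Let $\theta_0=(P_0,Q)$ and $(P,R)$ belong to $\Theta$, with $H^2(R,Q)\le k/n$. Put $R^0=(1-\epsilon)P$ in the Huber case and $R^0=P\wedge R$ in the TV case. Then $R^0\le R\wedge B\mu$, and every probability measure above $R^0$ lies in $\mathcal U(P)$.

The set $A=\{dR>4\,dQ\}$ has $R(A)\le4k/n$. Hence
$$R'=R\,\mathbf 1_{A^c}+R^0\mathbf 1_A+(R-R^0)(A)\,Q$$
lies in $\mathcal U(P)$ and satisfies $R'\le5Q+B\mu$ and $H^2(R',Q)\le16k/n$.

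Put $\lambda=1/(16(2+\log6B))$ and
$$\theta^*=\tfrac12(\mu,\mu)+(\tfrac12-\lambda)\theta_0+\lambda(P,R'),\qquad\theta_0^*=\tfrac12(\mu,\mu)+\tfrac12\theta_0 .$$
Then $R_{\theta^*}\le6B\,R_{\theta_0^*}$ and $H^2(R_{\theta^*},R_{\theta_0^*})\le16\lambda k/n$. By (3), $\mathrm{KL}(R_{\theta^*}\|R_{\theta_0^*})\le k/n$. The map $P\mapsto P_{\theta^*}$ is a homothety of ratio $\lambda$, so $\lambda\delta_k'\le\delta_k$.

**Step 2: a posterior replica.**

Fix a finitely supported prior on $\Theta$. Draw $\theta$ from it, draw $X=(X_1,\dots,X_n)$ from $R_\theta^n$, and draw $\theta'$ independently from the posterior given $X$. Then $(\theta',X)$ has the same law as $(\theta,X)$. With $h=P_\theta-P_{\theta'}$, the Bayes risk is at most $E\|h\|$.

Write $X^i=(X_1,\dots,X_i)$. For a label $L$, which may depend on all of $(\theta,\theta',X)$, define
$$V(i,L)=E\big\|E[h\mid X^i,L]\big\|.$$
This is nondecreasing in $i$, by Jensen's inequality. It equals $E\|h\|$ for $L=(\theta,\theta')$, and it vanishes for constant $L$. We pass from the first label to the second by repeatedly halving the number of bits in $L$ while increasing $i$.

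**Step 3: a short label is rarely informative about the next observation.**

At time $i$, put
$$\bar\theta=E[\theta\mid X^i,L],\qquad\bar\theta'=E[\theta'\mid X^i,L],\qquad\theta_0=E[\theta\mid X^i]=E[\theta'\mid X^i].$$
All three lie in $\Theta$ by convexity. Let $D_i=H^2(R_{\bar\theta},R_{\theta_0})+H^2(R_{\bar\theta'},R_{\theta_0})$. We claim that, if $L$ takes at most $N$ values,
$$\sum_{i=0}^{n-1}E D_i\le4\log N.\tag{4}$$

Let $S$ be the law of $X_{i+1}$ given $(X^i,L)$. The law of $X_{i+1}$ given $X^i$ is $R_{\theta_0}$, so
$$E\,\mathrm{KL}(S\|R_{\theta_0})=I(L;X_{i+1}\mid X^i).$$
Its law given $(X^i,\theta)$ is $R_\theta$. Averaging over $\theta$ given $(X^i,L)$ and using joint convexity gives
$$E\,\mathrm{KL}(S\|R_{\bar\theta})\le I(L;X_{i+1}\mid X^i,\theta).$$
The same holds for $\theta'$. By (2),
$$ED_i\le2I(L;X_{i+1}\mid X^i)+I(L;X_{i+1}\mid X^i,\theta)+I(L;X_{i+1}\mid X^i,\theta').$$
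By the chain rule, each of these three informations sums over $i$ to at most $\log N$. This proves (4).

**Step 4: chaining.**

Fix positive weights $w_0,\dots,w_J$ with sum 1. We construct times $0=i_J\le\dots\le i_0\le n-1$ and labels $L_j$ with at most $4^{2^j-1}$ values.

Since $H^2\le2\le2^J/n$, we have $\delta'_{2^J}=e_{2^J}(\mathcal P)$. Split the possible values of $P_\theta$ into $2^{2^J-1}$ groups of diameter at most $\delta'_{2^J}$. Let $L_J$ record the groups of $P_\theta$ and $P_{\theta'}$. Lemma 10 with $\rho=1$ gives
$$E\|h\|\le V(0,L_J)+2\delta'_{2^J}.$$

Suppose $i_{j+1}$ and $L=L_{j+1}$ have been constructed. The logarithm of the number of values of $L$ is at most $3\cdot2^j$. Consider the times
$$i_{j+1},\ \dots,\ i_{j+1}+\lfloor w_j(n-1)\rfloor .$$
There are at least $w_jn/2$ of them, and none exceeds $n-1$ because the weights sum to 1. By (4), one of them, called $i_j$, satisfies $ED_{i_j}\le24\cdot2^j/(w_jn)$. Put $\rho=1+nD_{i_j}/2^j$, so that $E\rho\le25/w_j$.

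At time $i_j$, consider the two points
$$\theta_0+(\bar\theta-\theta_0)/\rho,\qquad\theta_0+(\bar\theta'-\theta_0)/\rho .$$
They belong to $\Theta$. By convexity of $H^2$, their second components are within squared Hellinger distance $2^j/n$ of $R_{\theta_0}$. The centre $\theta_0$ does not depend on $L$. So, given $X^{i_j}$, the possible first components split into $2^{2^j-1}$ groups of diameter at most $\delta'_{2^j}$.

The difference of the two first components is $g=E[h\mid X^{i_j},L]/\rho$. Its values therefore split into $4^{2^j-1}$ groups of diameter at most $2\delta'_{2^j}$. Let $L_j$ be the group index. By Lemma 10,
$$V(i_{j+1},L_{j+1})\le V(i_j,L_{j+1})\le V(i_j,L_j)+50\,\delta'_{2^j}/w_j .$$

The label $L_0$ is constant, so $E\|h\|\le50\sum_j\delta'_{2^j}/w_j$. The infimum of this bound over the weights is $50\big(\sum_j\sqrt{\delta'_{2^j}}\big)^2$. Step 1 and Lemma 9 with $K=2^J$ prove (b).

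### 4.3 The upper bound in (a)

Fix a prior as above. We now use only labels that are functions of $\theta$ and the data seen so far. For these, $S=R_{\bar\theta}$ in Step 3. Hence the quantities $E\,\mathrm{KL}(R_{\bar\theta}\|R_{\theta_0})$, summed from the current time onwards, total at most the Shannon entropy $\operatorname{Ent}(L)$.

Let $s=\lceil\sqrt{\log_2K}\rceil$ and $k_j=2^{sj}$, so that $k_s\ge K$. For $j=s,\dots,1$ we construct a time $i_j$, a label $L_j$ with $\operatorname{Ent}(L_j)\le4k_j$, and an estimate of $P_\theta$ from $(X^{i_j},L_j)$ with expected error $\Delta_j$. Start with $i_s=0$ and a partition of the prior's support that gives $\Delta_s\le e_K(\mathcal P)$.

Given stage $j+1$, search a window of times as in Step 4, with weight $1/s$. At some time $i_j$ in it, the integer
$$\rho=1+\big\lfloor n\,\mathrm{KL}(R_{\bar\theta}\|R_{\theta_0})/k_j\big\rfloor$$
has $E\rho\le9s2^s$.

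A conditional mean has at most twice the expected error of any estimate based on the same information. So $E\|P_\theta-P_{\bar\theta}\|\le2\Delta_{j+1}$.

Write $P_{\bar\theta}=P_{\theta_0}+\rho g$. By convexity of KL, the values of $g$ given $X^{i_j}$ split into $2^{k_j-1}$ groups of diameter at most $\delta$. Let $L_j$ record the group and $\rho$. Replacing $g$ by a representative of its group gives
$$\Delta_j\le2\Delta_{j+1}+9s2^s\delta .$$
A positive integer variable $\rho$ has entropy at most $1+\log E\rho$. So for $j\ge1$,
$$\operatorname{Ent}(L_j)\le k_j+1+\log(9s2^s)\le4k_j .$$

Perform this step once more, for $j=0$. Now $\|g\|\le\delta_1$, so we may take the representative $0$. The resulting estimate is $P_{\theta_0}$, which uses no label. Its Bayes risk is at most $2^s\big(e_K(\mathcal P)+9s2^s\delta\big)$. Lemma 9 proves (a).

### 4.4 The upper bound in (c)

Let $\mu$ be the centre of $\mathcal P$. Then $P\le2\mu$ on $\mathcal P$, so $\delta_k'\le C\delta_k$.

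Fix a finitely supported prior on pairs (distribution, adversary). It generates $P$, a clean sample $X$ and an observed sample $\tilde X$. Let $(P',X')$ be a conditionally independent copy of $(P,X)$ given $\tilde X$, and put $h=P-P'$. Then $Eh=0$, the Bayes risk is at most $E\|h\|$, and $X,X'$ differ in at most $2m$ places.

For a label $L$ with $N$ values, put
$$P_L=E[P\mid L],\qquad S=\frac1n\sum_i\operatorname{law}(X_i\mid L),\qquad t=H(S,P_L).$$
Define $P_L',S',t'$ likewise, and put $\bar h=P_L-P_L'$. Then $\mathrm{TV}(S,S')\le2\epsilon$. By joint convexity and the independence of the $X_i$ given $P$,
$$Et^2\le\frac1n\sum_iI(L;X_i\mid P)\le\frac{\log N}n .$$
The same bound holds for $t'$.

Average each of $P_L,S,S',P_L'$ with $2\mu-P_L'\in\mathcal P$. This gives a chain from $\mu+\bar h/2$ to $\mu$ whose three steps satisfy $H\le t$, $\mathrm{TV}\le\epsilon$ and $H\le t'$. Apply Lemma 8 to the first two steps, then average once more with $\mu$. We obtain
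$$R\in\mathcal U(\mu+\bar h/4)\qquad\text{with}\qquad H^2(R,\mu)\le(3t+t')^2\le10(t^2+t'^2).$$

Now repeat Step 4 without conditioning on any data. At level $j$ take $\rho=1+10n(t^2+t'^2)/2^j$. Since $\log N\le3\cdot2^j$, we have $E\rho\le61$. The points $\mu+\bar h/(4\rho)$ lie in the set defining $\delta'_{2^j}$ with centre $\mu$. So the values of $\bar h/\rho$ split into $2^{2^j-1}$ groups of diameter at most $4\delta'_{2^j}$.

Lemma 10 gives $E\|h\|\le244\sum_{j=0}^J\delta'_{2^j}$, and Lemma 9 finishes the proof. ∎

## 5. Proofs of Corollary 2 and Proposition 3

Write $P_f$ for the law of one clean observation.

**Corollary 2, lower bound.** Let $f=g+v\in\mathcal F_k$, with $\|g\|_2\le\sqrt{k/n}$ and $\|v\|_1\le\epsilon$. In the density model, clip $g$ to $[-1,1]$ and subtract its mean. This preserves the first bound and at most doubles the second. In both models,
$$\mathrm{TV}(P_{f/16},P_{g/16})\le\epsilon/16,\qquad\mathrm{KL}(P_{g/16}\|P_0)\le k/(5n).$$
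The argument of Section 4.1, applied to a packing of $\mathcal F_k$, gives $\mathcal M^{\rm adv}\ge c\,e_k(\mathcal F_k)$.

**Upper bound for densities.** Let $(P_f,R)$ and $(P_{f_0},Q)$ belong to $\Theta$, with $\mathrm{KL}(R\|Q)\le k/n$. Let $r,q$ be the densities of the $\mu$-absolutely continuous parts of $R,Q$, truncated at 2. Then
$$\|1+f-r\|_1\le2\epsilon,\qquad\|1+f_0-q\|_1\le2\epsilon,\qquad\|r-q\|_2\le2\sqrt{2k/n}.$$
Thus $f-f_0\in4\mathcal F_k$ and $\delta_k\le4e_k(\mathcal F_k)$. Theorem 1(c) gives $\mathcal M^{\rm adv}\le C\log(2n)\,\Gamma(\epsilon)$.

**Upper bound for regression.** Put $b=1+2\sqrt{\log2n}$. Replace each response $y$ by a random sign $z$ whose conditional mean is $y/b$ clipped to $[-1,1]$.

By the Gaussian tail bound, the transformed clean sample is within total variation $1/n$ of a sample from the density $1+zf(x)/b$, taken with respect to the product of $\mu$ and the uniform law on $\{\pm1\}$. In this density model the analogue of $\mathcal F_k$, expressed in terms of $f$, is contained in $b\mathcal F_k$. So the risk is at most
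$$Cb\log(2n)\,\Gamma(\epsilon)+\operatorname{diam}(\mathcal F)/n .$$
The last term is at most $\Gamma(\epsilon)$, because $\mathcal F/\sqrt n\subset\mathcal F_1$. ∎

**Proposition 3(a).** Let $n=D^3$ with $D\ge2$, and let $a=n^{-1/3}$. Under $\mu$, let $z\sim\mathrm{Bernoulli}(\epsilon)$, let $j$ be uniform on $\{1,\dots,D\}$ and let $y$ be a uniform sign, all independent. For $g\in[-\frac12,\frac12]^D$, define
$$\frac{dP_g}{d\mu}=\begin{cases}1+yg_j,&z=1,\\1+ayg_j,&z=0.\end{cases}$$
The loss is the $L_2(\mu)$ distance between densities. It is equivalent to $H$ because the densities lie in $[\frac12,\frac32]$. With $|g|^2=D^{-1}\sum_jg_j^2$,
$$\epsilon|g-g'|^2\le\|P_g-P_{g'}\|^2\le2\epsilon|g-g'|^2,\qquad\mathrm{TV}(P_g,P_{g'})\ge\tfrac a2|g-g'|^2 .$$
Hence $\omega(\epsilon)^2\le4\epsilon^2/a=4n^{-2/3}$. The orthogonal series estimator gives $\mathcal M_0\le C\sqrt{D/n}=Cn^{-1/3}$.

Now put
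$$R_g=(1-\epsilon)P_g+\epsilon\,\big(1-(1-\epsilon)yg_j\big)\,\mu(\cdot\mid z=1).$$
On $\{z=1\}$ this does not depend on $g$, so $\mathrm{KL}(R_g\|R_0)\le a^2=D/n$. Therefore $\delta_D=e_D(\mathcal P)$. A subset of the cube of $|\cdot|$-diameter $t$ has volume at most $(Ct)^D$, so $e_D(\mathcal P)\ge c\sqrt\epsilon$. Theorem 1(a) gives $\mathcal M^{\rm Hub}\ge cn^{-1/4}$. ∎

**Proposition 3(b).** The case $m=0$ is trivial. Let $f=g+v\in\mathcal F_k$ as above. Split $f=f'+f''$ by assigning each wavelet coefficient $f_{jl}$ to $f'$ if $|g_{jl}|\ge|v_{jl}|$, and to $f''$ otherwise. Then $f',f''\in\mathcal F$ and $\|f'\|_2\le2\sqrt{k/n}$.

Wavelet localization gives $\sum_l|v_{jl}|\le C2^{jd/2}\|v\|_1$. Together with the Besov constraint, this bounds the $L_1$ norm of level $j$ of $f''$ by
$$C2^{-jd/2}\sum_l|f''_{jl}|\le C\min(\epsilon,2^{-j\beta}).$$
So $\|f''\|_1\le C\epsilon\log(2n)$. Rescaling $f''$ shows that its loss seminorm is at most $C\log(2n)\,\omega(\epsilon)$. Hence
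$$\Gamma(\epsilon)\le2\Gamma(0)+C\log(2n)\,\omega(\epsilon).$$
Apply the upper bound of Corollary 2 at $\epsilon$ and its lower bound at $0$. ∎

## 6. Proofs of Theorem 4 and Corollary 5

**Lemma 11.** Let $u$ be defined from $P,Q$ and $\eta=m/n$ as in Section 2.2, and put $s^2=\bar Pu^2$. Then:

1. Exchanging $P$ and $Q$ changes $u$ to $-u$. So $W_m(Q,P)=1/W_m(P,Q)$.
2. $d_{3\eta}(P,Q)\le5s$.
3. If the clean sample is drawn from $P_0$ and at most $m$ points are replaced, then
$$E\,W_m(P,Q)\le\exp\big(2nH^2(P,P_0)-ns^2/32\big).$$

*Proof.* The first claim follows from the definition.

Since $\bar Pu=0$, the measures $P'=(1-u)\bar P$ and $Q'=(1+u)\bar P$ are probabilities. They satisfy $\mathrm{TV}(P,P')\le\eta$ and $\mathrm{TV}(Q,Q')\le\eta$. Also
$$H^2(P',Q')=2\bar P\big(1-\sqrt{1-u^2}\big)\le2s^2 .$$
Lemma 8 applied to $P',Q',Q$ gives the second claim.

The third claim is trivial if $u=0$. Otherwise put $\tau=\tau_++\tau_-$ and $t=H(P,P_0)$. By the choice of the clipping levels,
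$$Pu=-\bar P(\phi u)=-s^2-\eta\tau,\qquad Pu^2\le2s^2 .$$
By (1),
$$P_0u\le Pu+2\sqrt2\,ts+t^2\le-\tfrac34s^2-\eta\tau+9t^2,\qquad P_0u^2\le4s^2+2t^2 .$$
The adversary raises $\sum_iu(X_i)$ by at most $n\eta\tau$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\frac1n\log E\,W_m(P,Q)\le\frac{\eta\tau+P_0u}8+\frac{P_0u^2}{64}\le-\frac{s^2}{32}+2t^2 .\qquad∎$$

**Proof of Theorem 4.** Let $\Pi^*$ be $\Pi_b$ conditioned on $\{H(\cdot,P_0)\le r_b\}$.

*Candidate $b$ passes the threshold.* Every statistic appearing in $\Lambda_b$ has budget at least $m_b$. By Lemma 11, $E\,\Lambda_b(P)^{-1}\le2e^{2nr_b^2}$ for $\Pi^*$-almost every $P$. By Jensen's inequality,
$$Z_b\ge e^{-nr_b^2}\Big(\int\Lambda_b^{-1}\,d\Pi^*\Big)^{-1}.$$
By Markov's inequality, $Z_b\ge e^{-4nr_b^2}$ except with probability $2e^{-nr_b^2}$. On this event $\hat a$ comes no later than $b$, and $Z_{\hat a}\ge e^{-4nr_{\hat a}^2}$.

*Distant points have small weight.* Fix a candidate $a$. Put $r=r_a\vee r_b$, $m=m_a\vee m_b$ and $F_a=\{P:d_{3m/n}(P,P_0)>100r\}$. Keeping only the term $a'=b$ in $\Lambda_a$ and using Jensen's inequality,
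$$\Lambda_a(P)\le e^{2nr_b^2}\Big(\int W_m(P,Q)\,d\Pi^*(Q)\Big)^{-1}\le e^{2nr_b^2}\int W_m(Q,P)\,d\Pi^*(Q).$$
If $P\in F_a$ and $H(Q,P_0)\le r_b$, then $5s\ge d_{3m/n}(P,Q)>99r$. So $s^2/32>12r^2$, and Lemma 11 gives $E\,\Lambda_a(P)\le e^{-8nr^2}$.

The probability that $b$ passes and $\hat P\in F_{\hat a}$ is therefore at most
$$\sum_ae^{4nr_a^2}\,E\int_{F_a}\Lambda_a\,d\Pi_a\le\sum_ae^{-nr_a^2-nr_b^2}\le e^{-nr_b^2}.\qquad∎$$

**Proof of Corollary 5.** For the upper bound, use the uniform prior on the net and the single budget $m$. If $nr^2\ge\log(n+1)$, use instead the budgets $0,1,\dots,n$ in increasing order.

For the lower bound, let $d_{\epsilon/4}(P,Q)\le r/11$. Choose $R$ with $\mathrm{TV}(R,P)\le\epsilon/4$ and $H(R,Q)\le r/10$. Let $M$ be $R\wedge Q$ normalized to a probability. Then $M\le2(R\wedge Q)$, and $M$ is within Hellinger distance $r/5$ of both $R$ and $Q$. By (3), $\mathrm{KL}(M\|R)$ and $\mathrm{KL}(M\|Q)$ are at most $0.12r^2$.

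Let $T$ be the transport kernel from $R$ to $P$, and put $M'=TM$. Then $\mathrm{KL}(M'\|P)\le0.12r^2$ and $\mathrm{TV}(M,M')\le\epsilon/2$. Fix an adversary that turns $M'^n$ into a law within total variation $1/2$ of $M^n$.

Let $t<\ell(P,Q)/2$. For any estimator, one of the following holds:

- $\ell(\hat P,Q)>t$ with probability at least $1/4$ under $M^n$;
- $\ell(\hat P,P)>t$ with probability at least $1/4$ under the corrupted $M'^n$.

Data processing shows that $\nu_1(A)\ge1/4$ implies $\nu_2(A)\ge\frac1{16}e^{-4\mathrm{KL}(\nu_1\|\nu_2)}$. So, under $Q^n$ or under the corrupted $P^n$, the error exceeds $t$ with probability at least $\frac1{16}e^{-0.48nr^2}>3e^{-nr^2}$. ∎

## 7. Proofs of Theorem 6 and Corollary 7

We use two classical facts [10, 18], both uniform in $\beta\in[\beta_0,\beta_1]$:

- For $t\le1$, the class $\mathcal S_\beta$ has an $L_2$ $t$-net of log-cardinality at most $Ct^{-d/\beta}$.
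- The clean minimax risk over $\mathcal S_\beta$ is at least $cn^{-\beta/(2\beta+d)}$.

Direct calculation gives $H(P_f,P_g)\le\|f-g\|_2/2$ and $\mathrm{TV}(P_f,P_g)\le\|f-g\|_1/2$. Let $h_{\le N}$ denote the projection of $h$ onto frequencies $|k|\le N$.

**Lemma 12.** Let $\|f\|_\infty$, $\|g\|_\infty$, $r$ and $\eta$ be at most $F$, and put $h=f-g$. Suppose $d_\eta(P_f,P_g)\le r$ and $\|h-h_{\le N}\|_2\le F(N^{-\beta}+r)$ for all $N\ge1$. Then $\|h\|_2\le C_F\,(r+\eta^{\kappa(\beta)})$.

*Proof.* For bounded $v$, put $w=vh/(2\Phi(h)-1)$, with $w=0$ where $h=0$. Here $\Phi$ is the standard normal distribution function. Then $|w|\le C_F|v|$. The function $w(x)\operatorname{sign}(y-g(x))$ has mean $0$ under $P_g$ and mean $\langle v,h\rangle$ under $P_f$. The definition of $d_\eta$ and (1) give
$$\langle v,h\rangle\le C_F\big((\eta+r^2)\|v\|_\infty+r\|v\|_2\big).$$

Taking $v=h$ gives $\|h\|_2\le C_F(r+\sqrt\eta)$. This settles the case $\beta\le d/2$.

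For $\beta>d/2$, take $v=h_{\le N}$, which satisfies $\|v\|_\infty\le CN^{d/2}\|v\|_2$. This gives
$$\|h\|_2\le C_F\big(r+(\eta+r^2)N^{d/2}+N^{-\beta}\big).$$
Choose $N=1\vee(\eta+r^2)^{-2/(2\beta+d)}$ and use $r^{2\kappa(\beta)}\le C_Fr$. ∎

**Theorem 6, sufficiency.** Round each $\beta$ down to a grid of mesh $1/\log(2n)$ starting at $\beta_0$. This enlarges $\mathcal S_\beta$ and changes $\psi$ by a bounded factor. Give each rounded pair the infimum of $\mathcal R$ over its preimages. Then $(*)$ still holds up to a constant.

Use the rounded pairs $a=(\beta_a,m_a)$ as candidates, in order of increasing $\mathcal R$. Put $r_a=C_0n^{-\beta_a/(2\beta_a+d)}$. Let $\Pi_a$ be uniform on a smallest $(r_a/C_0)$-net of $\mathcal S_{\beta_a}$.

There are $O(n\log 2n)$ candidates, and $nr_a^2\ge C_0^2n^{d/(2\beta_1+d)}$. So for large $C_0$ the summability and prior mass conditions of Theorem 4 hold.

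Let $b$ be the true rounded pair. By Theorem 4 and Lemma 12, with probability at least $1-3e^{-nr_b^2}$,
$$\|\hat f-f\|_2\le C\psi(\beta_{\hat a}\wedge\beta_b,\,m_{\hat a}\vee m_b)\le C'\big(\mathcal R(\hat a)\vee\mathcal R(b)\big)=C'\mathcal R(b).$$
The loss is at most 2. So the exceptional event contributes at most $6e^{-nr_b^2}\le C\mathcal R(b)$ to the risk.

**Necessity.** Take two pairs in $I$, possibly equal, with $\beta\le\beta'$. The clean lower bound gives $\mathcal R(\beta,m)\ge cn^{-\beta/(2\beta+d)}$. It remains to treat $\epsilon=(m\vee m')/n>0$.

Put $\sigma=(\beta-d/2)_+$ and $t=\epsilon^{1/(\sigma+d)}$. Fix a nonzero smooth function $\chi$ supported in $(0,1)^d$, and let $g(x)=c\,t^\sigma\chi(x/t)$. The $\beta$-Sobolev norm of $\chi(\cdot/t)$ is $O(t^{d/2-\beta})$. So, for small $c$,
$$g\in\mathcal S_\beta,\qquad\|g\|_1\le\epsilon,\qquad\|g\|_2\ge c'\,t^{\sigma+d/2}=c'\epsilon^{\kappa(\beta)}.$$

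Compare $g\in\mathcal S_\beta$, with budget $m$, and $0\in\mathcal S_{\beta'}$, with budget $m'$. The adversary with the larger budget can imitate the other clean sample to within total variation $1/2$. By the triangle inequality,
$$\mathcal R(\beta,m)+\mathcal R(\beta',m')\ge\|g\|_2/2 .$$
Together with the clean bound, this gives $(*)$ for $C\mathcal R$. ∎

**Corollary 7(a).** If one coordinate is constant on $I$, then $\mathcal R=\psi$ satisfies $(*)$. The lower bound is $(*)$ for equal pairs.

**Corollary 7(b).** For $m\le\sqrt n$ we have $\psi(\beta,m)\le2n^{-\beta/(2\beta+d)}$. Also $\kappa$ is nondecreasing. So twice the stated rate satisfies $(*)$.

For $m\le\sqrt n$, or for $\beta\le d/2$, the stated rate is already minimax. Otherwise put $\beta'=\beta_0\vee(d/2)$, so that $\beta'\le\beta$ and $\kappa(\beta')=\kappa(\beta_0)$. Apply the necessity of $(*)$ to $(\beta,m)$ and $(\beta',0)$. One of the two risks is at least $c(m/n)^{\kappa(\beta_0)}$. By assumption, the risk at $(\beta',0)$ is $O(n^{-\kappa(\beta_0)/2})$, which is smaller once $m\ge C_1\sqrt n$. So the lower bound applies to the risk at $(\beta,m)$.

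**Corollary 7(c).** Put $r_n=n^{-\beta/(2\beta+d)}$, so that the prior $\Pi$ is the law of $G/(\sqrt n\,r_n)$. This rescaling is borrowed from [16].

The reproducing kernel Hilbert space of $G$ is the $\beta$-Sobolev space. Its unit ball $\mathbb H_1$ has sup-norm entropy $O(t^{-d/\beta})$. By [12, Theorem 1.2],
$$-\log\Pr(\|G\|_\infty\le t)\le Ct^{-2d/(2\beta-d)}\qquad(t\le1).$$
Taking $t=\sqrt n\,r_n^2$ gives $p_n:=\Pi(\|f\|_\infty\le r_n)\ge e^{-Cnr_n^2}$. The Cameron–Martin and Borell inequalities [20] give, for $f_0\in\mathcal S_\beta$ and $A>0$,
$$\Pi(\|f-f_0\|_\infty\le r_n)\ge e^{-nr_n^2/2}p_n,\qquad\Pi(A\mathbb H_1+r_nB_\infty)\ge\Phi\big(\Phi^{-1}(p_n)+A\sqrt n\,r_n\big).$$

Use the candidates $(\Pi,r,m')$ for $m'=0,\dots,n$ in increasing order, with $r=C_0r_n$. For large $C_0$, Theorem 4 applies to the candidate with the true budget $m$.

For large $A$, the complement of $A\mathbb H_1+r_nB_\infty$ has prior mass at most $e^{-6nr^2}$. Since $\Lambda_a\le1$, its posterior mass is at most $e^{-2nr^2}$ whenever some candidate passes the threshold. Functions in $A\mathbb H_1+r_nB_\infty$ are uniformly bounded because $\beta>d/2$, and they satisfy the tail condition of Lemma 12. Hence
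$$\|\hat f-f_0\|_2\le C\psi(\beta,m)$$
with probability at least $1-4e^{-nr^2}$. ∎

**Origin of the ideas in Section 4.** Applying the chain rule to predictive distributions goes back to Barron; see [21]. Waiting for a time at which little information arrives resembles correlation rounding [2]. The multiscale compression of labels is a form of Dudley's chaining [8].
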